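# Phase-slip thresholds of a wide toroidal Bose-Einstein condensate with a rotating weak link

Claude

*Autonomous unpublished manuscript*

**Abstract.** Prompted by simulations [A. I. Yakimenko et al., Phys. Rev. A 91, 033607 (2015)] which found a rotation rate below which no barrier height produces a phase slip, we calculate the thresholds analytically for a three-dimensional ring of arbitrary width. In the Thomas-Fermi limit, slow stirring leaves the winding number at zero if the barrier stays below the chemical potential. Otherwise it leaves the integer nearest to $M\Omega S/\pi\hbar$, where $S$ is the current-weighted mean area enclosed by the streamlines when the ring pinches off. The minimal rate $\pi\hbar/2MS$ is neither half the rotation quantum nor the rate at which a persistent current becomes energetically favorable. The derivation combines matched asymptotics with two theorems valid for a weak link of any shape and height. For faster rotation we obtain the threshold height in closed form.

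## I. Introduction

A ring condensate with a weak link is the atomic counterpart of the rf SQUID. Wright et al. [1] changed its circulation in steps by rotating the link, and described the steps by a lumped circuit with a sinusoidal junction. Hysteresis was observed soon afterwards [2].

Yakimenko et al. [3] simulated this experiment in three dimensions and mapped the threshold in the plane of barrier height $U_b$ and angular velocity $\Omega$. They found no slip at any height below $\Omega_{\min}/2\pi\approx0.58$ Hz. They noted that this is close to half the rotation quantum $\Omega_0=\hbar/MR^2$, and explained it by the energy cost of the persistent current. Snizhko et al. [4] then located one point of the threshold line precisely and added thermal noise. In the simulations of Eller et al. [5], the final winding number oscillates about the stirring speed measured in flow quanta along the midline.

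Exact solutions are available for one-dimensional rings with a point barrier [6,7]. There rotation is equivalent to a flux, and symmetry singles out $\Omega_0/2$. A wide ring has no such symmetry, because its streamlines enclose different areas. In the cloud of Ref. [3] these areas span a factor of twelve. To our knowledge the thresholds of such a ring have been found only numerically.

Here we show that in the Thomas-Fermi (TF) limit the winding number left by slow stirring is

$$
m=\begin{cases}0,&U_b<\mu,\\[2pt] \text{the integer nearest to } M\Omega S/\pi\hbar,&U_b>\mu,\end{cases}
\qquad \Omega_{\min}=\frac{\pi\hbar}{2MS}.\tag{1}
$$

The area $S$ follows from a single linear potential-flow problem. Equation (1) determines the minimal rate, the minimal height and all higher steps, for any ratio of width to radius. We also derive the height at which the first slip occurs for faster rotation.

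Theorems 1 and 2 below are proved in full. The reduction of the Gross-Pitaevskii equation (GPE) to their setting is an asymptotic expansion with estimated errors, not a convergence proof. For $\Omega>\Omega_{\min}$ we also assume that damping clears the bulk of vortices while the ring is cut.

## II. Model

We use the model of Ref. [3] in units $\hbar=M=\omega_r=1$:

$$
(i-\gamma)\partial_t\psi=\left[-\tfrac12\Delta+V+g|\psi|^2-\mu\right]\psi,\qquad \gamma\ll1 .\tag{2}
$$

In coordinates that turn with the barrier,

$$
V=\tfrac12(r-R)^2+\tfrac12\kappa^2z^2+U(t)\,\Theta(x)\,b(y),\qquad b(y)=e^{-y^2/2c^2}.\tag{3}
$$

The step $\Theta$ only removes the second arm of the barrier and may be smoothed. The height $U$ rises from zero to $U_b$ and returns to zero, and $\mu$ is the instantaneous chemical potential. In Ref. [3], $R=10.4$, $\kappa=4.88$, $c=1.85$, $g=0.0188$, $\mu=16.55$ and $\omega_r/2\pi=123$ Hz.

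Let $w=\sqrt{2\mu}$ be the half-width of the ring. By the TF limit we mean

$$
w\to\infty\quad\text{at fixed}\quad R/w>1,\ \ c/w,\ \ \kappa>1,\ \ U_b/\mu,\ \ \Omega R^2 .
$$

The ring therefore does not become thin.

In the rotating frame Eq. (2) reads $(i-\gamma)\partial_t\psi=\delta\mathcal F/\delta\psi^*-\gamma\Omega\partial_\varphi\psi$, where $\mathcal F$ is the grand-canonical energy in that frame. The last term shifts phase differences by $O(\gamma)$. It changes the damping of a mode by the ratio of $\Omega R=O(1/w)$ to the phase velocity of that mode. We drop it, so that $\mathcal F$ decreases at fixed $U$.

By slow stirring we mean the quasi-static limit, in which the condensate follows a nondegenerate local minimum of $\mathcal F$ for as long as that minimum exists. Reference [4] found that the experimental ramp is slow in this sense.

Let $n$ be the ground-state density without rotation at the given $U$, and put $\psi=\sqrt n\,u$. The splitting of Lassoued and Mironescu [8] gives

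$$
\mathcal F=\text{const}+\int\left[\tfrac12 n|(\nabla-i\mathbf A)u|^2+\tfrac12 gn^2(1-|u|^2)^2\right]d^3r,\tag{4}
$$

with $\mathbf A=\Omega\,\mathbf e_z\times\mathbf r$. We have omitted the centrifugal potential, which is $O(w^{-2})$.

## III. Ground state of the ring and energetic stability of the flow through the weak link

The potential has a saddle at $\mathbf r_0=(R,0,0)$. With $X=x-R$, at a distance $s$ from this point,

$$
V-\mu=-a+\tfrac12\left(X^2+\kappa^2z^2-\omega^2y^2\right)+O(s^3/w),\tag{5}
$$

where $a=\mu-U$ and $\omega^2=U/c^2$. The TF cloud is a solid torus for $a>0$ and is simply connected for $a<0$. At $a=0$ its two ends touch as the tips of a double cone. There are three regimes.

*Open link, $a\gg1$.* Write $u=|u|e^{i\theta}$ and $\mathbf v=\nabla\theta-\mathbf A$. Bernoulli's law gives $1-|u|^2\simeq v^2/2gn$. The quantity $gn$ is smallest in the surface layer, where it is of order $F^{2/3}$ with $F=|\nabla V|$. Hence for $v^2\ll F^{2/3}$ we have $|u|\simeq1$ and

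$$
\nabla\cdot(n\mathbf v)=0 .\tag{6}
$$

This equation has one solution for each winding number.

The same condition makes the flow stable. For $\psi\to\psi(1+\epsilon+i\vartheta)$ and $\rho=|\psi|^2$, the second variation is

$$
\mathcal F^{(2)}=\tfrac12\int\rho\left[|\nabla\epsilon|^2+|\nabla\vartheta+2\epsilon\mathbf v|^2+4(g\rho-v^2)\epsilon^2\right].
$$

The lowest modes of $-\rho^{-1}\nabla\cdot\rho\nabla+4g\rho$ lie in the surface layer, of thickness $F^{-1/3}$, and have eigenvalues of order $F^{2/3}$. So $\mathcal F^{(2)}$ is positive, apart from the global phase.

The throat has size $\sqrt a$. A bounded phase drop across it gives $v\lesssim a^{-1/2}$, while $F\gtrsim a^{1/2}$. Thus $v^2/F^{2/3}\lesssim a^{-4/3}$, and the winding number cannot change in this regime.

*Cut ring, $-a\gg1$.* Tunneling is exponentially weak and the cloud is simply connected. Equation (6) has a single vortex-free solution, which is the ground state. It carries no memory of the earlier winding number.

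*Pinch-off, $a=O(1)$.* Equation (6) now fails within a distance of order one from $\mathbf r_0$. Let $\Lambda$ be the link region between two cross sections $\Sigma_\pm$ at $y\approx\pm\ell$, where $1\ll\ell\ll w$. Let $D$ be the rest of the cloud, in which Eq. (6) still holds. A single-valued gauge transformation makes $\mathbf A=\Omega\,\mathbf e_z\times(\mathbf r-\mathbf r_0)$. In $\Lambda$ this field contributes phases of order $\ell^2/w^2$, and we neglect it there.

In each cone $n$ equals $s^2$ times a function of the angles. Separable solutions of $\nabla\cdot(n\nabla\theta)=0$ scale as $s^\nu$, where $\nu(\nu+3)$ is an eigenvalue of the weighted angular Laplacian. The cross section of the cone is connected, so the eigenvalue zero is simple. The solutions are therefore:

- a constant;
- the through-flow $s^{-3}$ and multipoles that decay faster, all generated at $s\sim1$;
- modes with $\nu\ge\nu_1>0$, generated at $s\sim w$.

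It follows that the phase is uniform on each of $\Sigma_\pm$ up to

$$
O(\ell^{-3})+O\big((\ell/w)^{\nu_1}\big)+O(\ell^2/w^2),
$$

with a possible logarithm if $\nu_1=2$. These errors vanish when $w\to\infty$ and then $\ell\to\infty$.

We may thus set $\theta=\mp\chi/2$ on $\Sigma_\pm$. Here $\chi$ is the phase gained along $D$, going counterclockwise from $\Sigma_+$ to $\Sigma_-$. Let $h$ solve $\nabla\cdot(n\nabla h)=0$ in $D$, with $h=0$ on $\Sigma_+$, $h=1$ on $\Sigma_-$ and no flux through the surface. Define

$$
\mathcal L^{-1}=\int_D n|\nabla h|^2,\qquad \mathbf J=\mathcal L\,n\nabla h .
$$

Then $\mathcal L$ is the kinetic inductance of $D$, and $\mathbf J$ is a current of unit strength.

Since $\partial\theta/\partial\chi=h-\frac12$, the derivative of the energy in $D$ with respect to $\chi$ is

$$
\int_D n(\nabla\theta-\mathbf A)\cdot\nabla h=\frac{\chi-\delta}{\mathcal L},
$$

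where

$$
\delta=\int_D\mathbf J\cdot\mathbf A=2\Omega S,\qquad
S=\tfrac12\int_D\mathbf e_z\cdot\left[(\mathbf r-\mathbf r_0)\times\mathbf J\right]d^3r .\tag{7}
$$

As $\ell/w\to0$, $\mathbf J$ becomes the unit current from one tip to the other in the TF density $n=(\mu-V)_+/g$ at $U=\mu$. The integral converges because $|\mathbf J|\sim s^{-2}$.

Dividing $\mathbf J$ into stream tubes shows that $S$ is the current-weighted mean of the projected areas enclosed by the streamlines. The same reciprocity gives the effective area of a superconducting ring [9].

Up to a constant, the energy has been reduced to

$$
W=\mathcal E[u]+\frac{(\chi-\delta)^2}{2\mathcal L},\qquad
\mathcal E[u]=\int_\Lambda\left[\tfrac12n|\nabla u|^2+\tfrac12gn^2(1-|u|^2)^2\right],\tag{8}
$$

with $u=e^{\mp i\chi/2}$ on $\Sigma_\pm$. This is a weak link with rigid banks [10] in series with an inductance. Within $\Lambda$ it retains the full three-dimensional GPE, including vortices and tunneling.

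In the TF limit $\mathcal L\sim g\ell^{-3}$ is negligible, so $\chi=\delta$. We keep $\mathcal L$ because it is not small in the experiment.

For the next two statements, $\Lambda$ is any bounded connected Lipschitz domain, and $\Sigma_\pm$ are separated open parts of its boundary. The rest of the boundary is free; physically it lies far out in the tails. The density $n$ is any function bounded between two positive constants, so the barrier is arbitrary.

**Theorem 1.** *Let $|\chi|<\pi$.*

*(a) $\mathcal E$ has a unique minimizer. It is nondegenerate, depends smoothly on $\chi$ and $n$, and satisfies $|u|\le1$ and $\mathrm{Re}\,u\ge\cos(\chi/2)$. Any bounded stationary state whose real part has a positive lower bound coincides with it.*

*(b) The minimal energy $E(\chi)$ obeys $E'(\chi)=K(\chi)\sin\chi$. The function $K$ is even and nondecreasing on $[0,\pi)$, and $K(0)$ is the linear conductance*

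$$
G=\min\Big\{\int_\Lambda n|\nabla k|^2:\ k=0\text{ on }\Sigma_+,\ k=1\text{ on }\Sigma_-\Big\}.
$$

Part (a) adapts the uniqueness argument of Ref. [11]. We have not found part (b) in the literature.

*Proof.* A minimizer exists by the direct method. Replace $p=\mathrm{Re}\,u$ by $|p|$ and then project $u$ onto the unit disk. Neither step raises $\mathcal E$ or changes the boundary values, so some minimizer has $p\ge0$ and $|u|\le1$. It satisfies

$$
-\nabla\cdot(n\nabla p)=2gn^2(1-|u|^2)p\ge0 .
$$

Testing with $(\cos\frac\chi2-p)_+$ gives $p\ge\cos\frac\chi2$.

Now let $u$ be any bounded stationary state with $\inf p>0$, and define

$$
Q(f)=\int_\Lambda\left[\tfrac12n|\nabla f|^2+gn^2(|u|^2-1)|f|^2\right].
$$

Expanding the squares shows that, for every $u'$,

$$
\mathcal E[u']=Q(u')+\tfrac12\int gn^2\left(|u'|^2-|u|^2\right)^2+\tfrac12\int gn^2(1-|u|^4).\tag{9}
$$

Stationarity means that $Q(u,f)=0$ for all $f$ vanishing on $\Sigma_\pm$, where $Q(\cdot,\cdot)$ is the associated Hermitian form. The same holds for $p$, because $Q$ has real coefficients. For bounded $f$, the relation $Q(p,|f|^2/p)=0$ gives

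$$
Q(f)=\tfrac12\int np^2|\nabla(f/p)|^2 .\tag{10}
$$

By Poincaré's inequality and density, $Q(f)\ge C\|f\|_2^2$ with $C>0$ for all $f$ vanishing on $\Sigma_\pm$. Since the potential in $Q$ is bounded, $Q$ also controls the $H^1$ norm.

Equation (9) now gives $\mathcal E[u+f]-\mathcal E[u]\ge Q(f)$. Thus $u$ is the unique minimizer and is nondegenerate. The implicit function theorem continues it smoothly in $\chi$ and $n$. The form $Q$ stays positive under small changes, so the continuation is again the minimizer. This proves (a).

For (b), let $h_\pm$ be the real $Q$-stationary functions equal to one on $\Sigma_\pm$ and zero on $\Sigma_\mp$. For boundary values with any phase $\chi'$, the minimum of $Q$ is attained at $h_+e^{-i\chi'/2}+h_-e^{i\chi'/2}$. It equals

$$
Q(h_+)+Q(h_-)-K(\chi)\cos\chi',\qquad K(\chi)=-2Q(h_+,h_-).
$$

For $\chi'=\chi$ this minimizing function is $u$. Dropping the middle term of Eq. (9) therefore gives

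$$
E(\chi')\ge E(\chi)+K(\chi)(\cos\chi-\cos\chi'),\tag{11}
$$

with equality at $\chi'=\chi$. Hence $E'=K\sin\chi$.

Adding Eq. (11) to the inequality with $\chi$ and $\chi'$ exchanged gives

$$
[K(\chi')-K(\chi)](\cos\chi-\cos\chi')\ge0 ,
$$

which is the monotonicity. Complex conjugation shows that $K$ is even. At $\chi=0$ we have $u=1$ and $h_+=1-h_-$, so $K(0)=G$. ∎

The bound $p\ge\cos(\chi/2)$ in Eq. (10) does not depend on the size of $\Lambda$. The stability therefore survives the limit $\ell\to\infty$.

**Theorem 2.** *Let $\mathcal L>0$ and $\beta=\mathcal LG$.*

*(a) If $|\delta-2\pi m|<\pi$ for an integer $m$, then $W$ has a unique minimizer $(u,\chi)$. It is nondegenerate and vortex-free, and has winding number $m$.*

*(b) If $\beta>1$, the $m=0$ minimizer continues as a nondegenerate, vortex-free local minimizer for all*

$$
0\le\delta<\delta_J(\beta)=\arccos(-1/\beta)+\sqrt{\beta^2-1}.
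$$

*In both cases the state depends continuously on $n$, $\mathcal L$ and $\delta$.*

*Proof.* The function $E$ is even, $2\pi$-periodic and increasing on $[0,\pi]$. The case $\delta=2\pi m$ is immediate, so for (a) we may take $m=0$ and $0<\delta<\pi$.

Any $\chi$ outside $[0,\pi]$ has the same $E$ as a point of this interval that is closer to $\delta$. On $[\delta,\pi]$ both terms of $E(\chi)+(\chi-\delta)^2/2\mathcal L$ increase. A minimizer therefore lies in $[0,\delta]$ and solves

$$
\Phi(\chi)\equiv\chi+\mathcal LK(\chi)\sin\chi=\delta .
$$

Since $K'\ge0$, we have $\Phi'\ge1+\mathcal LK\cos\chi$ on $[0,\pi)$. If $\Phi'(\chi)\le0$, then $\chi>\pi/2$ and $\mathcal LK\ge-1/\cos\chi$. Consequently

$$
\Phi'(\chi)\le0\quad\Longrightarrow\quad\Phi(\chi)\ge\chi-\tan\chi>\pi .\tag{12}
$$

Every crossing of a level $\delta<\pi$ is thus strictly upward, so there is only one. At this point the reduced energy has second derivative $\Phi'/\mathcal L>0$. Together with Theorem 1(a), this gives nondegeneracy.

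Because $\mathrm{Re}\,u>0$, the phase drops by exactly $\chi$ across $\Lambda$ and cancels the gain along $D$. The winding number is zero. Shifting $\chi$ and $\delta$ by $2\pi m$ changes $u$ at most by a sign, and adds $m$ to the winding number.

For (b), put $\chi_\beta=\arccos(-1/\beta)$. Since $K\ge G$,

$$
\Phi(\chi_\beta)\ge\chi_\beta+\beta\sin\chi_\beta=\delta_J .
$$

The function $\chi-\tan\chi$ decreases on $(\pi/2,\pi)$ and equals $\delta_J$ at $\chi_\beta$. By Eq. (12), $\Phi'>0$ at every point of $[0,\chi_\beta]$ where $\Phi<\delta_J$. Each level $\delta<\delta_J$ is therefore crossed exactly once in this interval, with $\Phi'>0$. Continuity follows from uniqueness and the implicit function theorem. ∎

## IV. Dynamics of the phase slips

### A. Slowly rotating weak link

We now follow the ramp through the three regimes. While $a=O(1)$ the bulk density changes only by a fraction $O(w^{-2})$. The bias $\delta=2\Omega S$ is thus constant during pinch-off. We exclude odd multiples of $\pi$.

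If $U_b/\mu<1$, the link remains open throughout and $m$ stays zero.

Let $U_b/\mu>1$ and $|\delta|<\pi$. The condensate reaches pinch-off as the open-link flow with a phase drop smaller than $\pi$. This flow has $\mathrm{Re}\,u>0$, so it is the minimizer of Theorem 1. By Theorem 2(a) the ground state remains unique and nondegenerate for every $a$, and the condensate follows it into the cut regime. It returns along the same states when the barrier is lowered. No slip occurs, however large $U_b/\mu$ is.

Finally let $U_b/\mu>1$ and $|\delta-2\pi m|<\pi$ with $m\neq0$. Vortices cross the link while the barrier rises. We need not follow them, because the vortex-free state of the cut ring is unique. Here we use the assumption that none of them remains in the bulk. The condensate then re-enters the pinch-off regime in its ground state. By Theorem 2(a) it stays in the ground state, which has winding number $m$, until the link is open. After that $m$ is frozen.

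This establishes Eq. (1). The steps lie at

$$
\Omega_m=\left(m-\tfrac12\right)\frac{\pi}{S},\qquad m=1,2,\dots\tag{13}
$$

They are equally spaced even in a wide ring, and they do not depend on $U_b$. The reason is that the outcome is decided at reconnection, when the ends touch at a single point. Theorem 2(a) holds for every $\mathcal L$, so the ring inductance does not move the steps.

Equation (7) applies at any width. It can be evaluated explicitly for $w\ll c\ll R$. To leading order $h$ then depends only on $\varphi$, so $J_\varphi\propto n/r$ and

$$
S=\tfrac12\oint d\varphi\,\frac{\int n\,r\,dr\,dz}{\int (n/r)\,dr\,dz}.
$$

Without the barrier this expression is exact and equals

$$
S_0=\frac{\pi}{\langle r^{-2}\rangle}=\frac{3\pi Rw^4/8}{(R^2-w^2)^{3/2}-R^3+\frac32Rw^2}.\tag{14}
$$

Near the barrier put $l=R\varphi$, so that $b(y)\simeq b(l)+l\,b'(l)(r-R)/R$. Each section is then a TF ellipse displaced outward by $x_0=-Ul\,b'(l)/R$. Its radial variance is $(\mu-Ub)/3$. The ratio of the two integrals is $(R+x_0)^2-(\mu-Ub)/3$.

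The barrier therefore adds $\int x_0\,dl+(U/6R)\int b\,dl$ to the area. Integration by parts gives $\int x_0\,dl=(U/R)\int b\,dl$. At $U=\mu$,

$$
S\simeq S_0+\frac{7\sqrt{2\pi}}{6}\,\frac{\mu c}{R}.\tag{15}
$$

The last term has relative corrections $O(w^2/c^2)$ and $O(c^2/R^2)$.

In the bare ring the $m=1$ state becomes energetically favorable at $\Omega=\langle r^{-2}\rangle/2=\pi/2S_0$. Since $S>S_0$, there is a range of $\Omega$ in which stirring creates a current that is energetically unfavorable once the barrier is gone. The energetic explanation of $\Omega_{\min}$ in Ref. [3] is thus only approximate.

The table gives $\Omega/2\pi$ in Hz for $\mu=16.55$ and the two values of $R$ quoted in Ref. [3].

| | $R=10.4$ | $R=10.45$ |
|---|---|---|
| Half quantum, $\Omega_0/2$ | 0.569 | 0.563 |
| Energy crossing, $\pi/2S_0$ | 0.602 | 0.595 |
| $\pi/2S$ from Eq. (15) | 0.586 | 0.580 |

The simulations gave 0.58 Hz. Their energy gap, $4.9\times10^{-3}$ per atom, corresponds to 0.60 Hz and agrees with the second row. The last row contains no fitted parameter. It is nevertheless an extrapolation, because $c/w=0.32$ lies outside the range of Eq. (15).

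### B. Rapidly rotating weak link

In the TF limit the link problem depends only on $a$, $\omega$, $\kappa$ and $\delta$, since $g$ is an overall factor. The threshold line therefore has the scaling form

$$
U_c=\mu-a_c(\delta;\omega,\kappa),\qquad\delta>\pi .
$$

The global shape of the ring enters only through $S$.

For $\delta\gg1$, with $\Omega$ still far below the surface-mode frequency of the bulk, the first slip occurs at $a\gg1$. We can then find $a_c$ by solving Eq. (6) in the saddle (5). We use ellipsoidal coordinates, which also separate the hydrodynamics of harmonic traps [12].

Put $\lambda^2=2a/\omega^2$, $k_r=1+\omega^2$ and $k_z=1+\omega^2/\kappa^2$. Let $\tau_1\ge0\ge\tau_2\ge-k_z\ge\tau_3\ge-k_r$ be the roots of

$$
\frac{X^2}{\tau+k_r}+\frac{z^2}{\tau+k_z}+\frac{y^2}{\tau}=\lambda^2 .\tag{16}
$$

With $P(\tau)=\tau(\tau+k_r)(\tau+k_z)$, one minus $\lambda^{-2}$ times the left side equals $\prod_i(\tau-\tau_i)/P(\tau)$. At $\tau=-1$ this identity gives

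$$
gn=a\kappa^2\omega^{-4}(1+\tau_1)(1+\tau_2)(1+\tau_3).
$$

The TF surface is $\tau_2=-1$. For a phase depending only on $\tau_1$, the continuity equation reduces to $(1+\tau_1)\sqrt{P(\tau_1)}\,\theta'=\text{const}$. The flow with total phase drop $\chi$ is therefore

$$
\theta=-\frac{\chi\,\mathrm{sgn}\,y}{2C_1}\int_0^{\tau_1}\frac{d\tau}{(1+\tau)\sqrt{P}},\qquad
C_1=\int_0^\infty\frac{d\tau}{(1+\tau)\sqrt P}.\tag{17}
$$

Expanding Eq. (16) near $y=0$ gives the speed in the throat:

$$
v=\frac{\chi}{C_1\lambda\sqrt{k_rk_z}}\left[1-\frac{X^2}{\lambda^2k_r}-\frac{z^2}{\lambda^2k_z}\right]^{-1/2}.\tag{18}
$$

On the surface, $v^2\propto(1+\tau_1)^{-3}(\tau_1-\tau_3)^{-1}$. This is largest at $\tau_1=0$, $\tau_3=-k_z$, that is, at the two radial edges of the throat. There $v=\chi/(C_1\lambda\sqrt{k_z})$.

The surface force satisfies

$$
F^2=X^2+\kappa^4z^2+\omega^4y^2\ge2a ,
$$

with equality at the same two points. The instability thus starts at the radial edges, where Refs. [3,4] see the vortex and antivortex enter.

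Anglin [13] found that a TF surface with slowly varying flow becomes energetically unstable at $v_c\simeq(2F)^{1/3}$; see also Ref. [14]. This criterion applies because the unstable wavelength, of order $a^{-1/6}$, is much smaller than the throat. Here $v_c=\sqrt2\,a^{1/6}$. The critical phase and current are then

$$
\chi_c=\frac{2C_1\sqrt{k_z}}{\omega}\,a^{2/3},\qquad
I_c=\frac{2\sqrt2\,C_2}{g\kappa\sqrt{k_r}}\,a^{13/6},\tag{19}
$$

where integration of $nv$ over the throat gives

$$
C_2=\int_{\xi^2+\zeta^2<1}\frac{(1-\xi^2-\zeta^2)\,d\xi\,d\zeta}{\sqrt{1-(1-k_r^{-1})\xi^2-(1-k_z^{-1})\zeta^2}} .
$$

Setting $\chi_c=\delta$ yields the threshold height:

$$
U_c\simeq\mu-\left(\frac{\omega\,\Omega S}{C_1\sqrt{k_z}}\right)^{3/2},\qquad\Omega S\gg1 .\tag{20}
$$

At finite $\mu$ the ring inductance $\mathcal L_0=4\pi^2/N\langle r^{-2}\rangle$, with $N$ the atom number, takes part of the phase. The threshold can then be estimated from $2\Omega S\simeq\chi_c+\mathcal L_0I_c$.

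Reference [4] used $N=6\times10^5$ and a barrier of 1.3 kHz, so that $U_b=10.57$. TF normalization gives $a\approx6.4$, and the integrals are $C_1\approx0.85$ and $C_2\approx1.72$. Hence $\chi_c\approx3.5$, $\mathcal L_0I_c\approx9.9$ and $\Omega/2\pi\approx2.5$ Hz. The simulated value is 2.18 Hz. A deviation of this size is expected, since $a$ is not large compared with $\kappa$.

## V. Discussion and conclusions

In the TF limit the slip region found numerically in Ref. [3] becomes the quadrant $U_b>\mu$, $\Omega>\pi\hbar/2MS$. Its lower edge is corrected as in Eq. (20), and its interior is divided by the equally spaced steps (13). The derivation uses only that the cloud pinches off at one nondegenerate saddle. It therefore extends to noncircular smooth traps with this property.

The step spacing depends on the shape of the barrier. For a wedge-shaped barrier the displacement $x_0$ vanishes, and the factor $7/6$ in Eq. (15) becomes $1/6$. Comparing the two shapes would distinguish $S$ from any area fixed by the trap alone.

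The quantity $\delta_J$ in Theorem 2(b) is the threshold of the sinusoidal circuit used in Ref. [1], with critical current $G$. Within model (8), that circuit gives a lower bound for every three-dimensional link. A nonsinusoidal current-phase relation at fixed $G$ thus cannot explain why the measured thresholds lie below the mean-field ones. We have not resolved that discrepancy.

Our results require slow, damped evolution and neglect thermal noise. They do not cover the undamped oscillations of Ref. [5], or the irregular winding numbers that Ref. [3] found when vortices survive in the bulk. A proof that the GPE converges to model (8) near the conical points of the TF surface remains open.
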